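\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ex}{\mathcal X}

\title[Projectively equivalent sections]{Convex bodies with projectively equivalent sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A20; Secondary 55R25, 57R15, 53A20}
\keywords{ellipsoid, projective equivalence, support cone, Hilbert geometry,
reduction of structure group, Banach isometric subspace problem}

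\begin{document}

\begin{abstract}
Let $K\subset\R^{n+1}$ be a convex body and let $L$ be a compact convex subset of
its interior, possibly a point. We show that if the supporting hyperplanes of $L$
cut $K$ in projectively equivalent sections, then $K$ is an ellipsoid, provided
that $n\ge2$ and $n\ne3,7,15,27,31$. Fixed-frame compression forces the sections to
be bodies of revolution, and a comparison of neighboring sections then produces a
quadric containing $\partial K$.

In these dimensions this solves the projective and the non-central versions of
Banach's problem. Dually, a body whose support cones from an enclosing convex
surface are affinely equivalent is an ellipsoid, and it is a ball if the cones are
congruent.
\end{abstract}

\maketitle

\section{Introduction}

Recognizing an ellipsoid from its sections is an old theme in convex geometry.
Banach asked whether a symmetric convex body with linearly equivalent central
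sections must be an ellipsoid \cite{Banach}, and Lu and Yang have recently completed
the affirmative answer \cite{LuYang}. The hypothesis has two special features: the
hyperplanes share a point, and the equivalences are linear. Both are lost in the
related problem of recognizing a body from the cones that circumscribe it.

Here we give up both features. Two convex bodies are \emph{projectively equivalent}
if the cones over them are linearly isomorphic. Put
\[
  \Ex=\{3,7,15,27,31\}.
\]
We prove the following.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{Let $n\ge2$, $n\notin\Ex$. Let $K\subset\R^{n+1}$ be a convex body and
$L\subset\operatorname{int}K$ a nonempty compact convex set. If the sections of $K$
by the supporting hyperplanes of $L$ are pairwise projectively equivalent, then $K$
is an ellipsoid.}
\medskip

Polarity turns this into a statement about how a body looks from outside.

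\medskip
\noindent\textbf{Corollary~\ref{cor:cones}.}
\emph{Let $n\ge2$, $n\notin\Ex$, and let $K\subset\operatorname{int}K'$ be convex
bodies in $\R^{n+1}$. If the support cones of $K$ with apex on $\partial K'$ are
pairwise affinely equivalent, then $K$ is an ellipsoid. If they are pairwise
congruent, then $K$ is a ball.}
\medskip

No smoothness, strict convexity or central symmetry is assumed, and the equivalences
need not depend continuously on the section. We do not settle the five dimensions in
$\Ex$.

These questions have two sources. The first is Banach's problem, which was solved
for $n=2$ by Auerbach, Mazur and Ulam \cite{AMU}, for even $n$ by Gromov
\cite{Gromov}, and for $n=3$ by Ivanov, Mamaev and Nordskova \cite{IMN}. Bor,
Hern\'andez-Lamoneda, Jim\'enez-Desantiago and Montejano treated $n\equiv1\pmod4$,
$n\ne133$ \cite{Bor}, Mart\'inez-Sandoval removed that exception \cite{MS}, and
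\cite{LuYang} covers all odd $n$. The second source is the study of non-concurrent
sections and of support cones. Matsuura showed in $\R^3$ that a body with congruent
support cones from an enclosing surface is a ball \cite{Matsuura}. Bianchi and
Gruber characterized ellipsoids by non-concurrent ellipsoidal sections \cite{BG},
and Barker and Larman asked what the sections tangent to an inner ball determine
\cite{BL}. For odd $n$ we know of no earlier proof of either result above, even when
the sections or cones are congruent and $L$ or $K'$ is a ball.

The proof has a topological half and a geometric half. Equivalent sections reduce
the structure group of $TS^n$ to a compact group of symmetries of one section. The
fixed-frame compression of \cite{MS}, together with Adams's theorem and the results
of \cite{Bor,CC}, shows that this group acts transitively on the spheres of a
subspace of more than half the dimension, and fixes its complement. Two such
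subspaces must meet, so the equations of two neighboring sections agree where both
are defined. This rigidity leaves room only for a quadric.

Section~\ref{sec:compression} contains the topological half.
Section~\ref{sec:bundles} builds the bundle of equivalences, and
Section~\ref{sec:neighbors} proves Theorem~\ref{thm:main} and relates it to earlier
work. Section~\ref{sec:cones} gives the applications, and
Section~\ref{sec:further} lists what remains open.

\section{Compression and rotational symmetry}\label{sec:compression}

The real case of the next statement is \cite[Theorem~2.1]{MS}. We repeat the
argument because we also need the complex case.

\begin{theorem}[Fixed-frame compression]\label{thm:compression}
Let $S$ be a compact connected Lie group, $J\subset S$ a closed subgroup, and
$1\le p<k$.
\begin{enumerate}
\item[(a)] If $\sigma\colon S\to\SO(k)$ is a representation, $J$ fixes a
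$p$-dimensional subspace pointwise, and $\dim S/J<k-p$, then $\sigma$ is homotopic
to a map into $\SO(k-p)$.
\item[(b)] If $\sigma\colon S\to\SU(k)$ is a representation, $J$ fixes a complex
$p$-dimensional subspace pointwise, and $\dim S/J\le2(k-p)$, then $\sigma$ is
homotopic to a map into $\SU(k-p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The orbit map of a $J$-fixed orthonormal $p$-frame factors through $S/J$. Its target
is a Stiefel manifold, which is $(k-p-1)$-connected in the real case and
$2(k-p)$-connected in the complex case. So the orbit map is null-homotopic, and so
is the orbit map of the standard frame. Lifting a null-homotopy to $\SO(k)$ or
$\SU(k)$ moves $\sigma$ into the stabilizer of the standard frame.
\end{proof}

Write $\rho((2a+1)2^{4c+d})=8c+2^d$, where $0\le d\le3$. We use three known results
on $TS^n$.

\begin{enumerate}
\item[(A)] $TS^n$ does not reduce to $\SO(n-\rho(n+1))$ when $n>7$ \cite{Adams}.
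\item[(B)] Let $n\equiv1\pmod4$, $n\ge5$, and let $TS^n$ reduce to a closed
connected $G\subset\SO(n)$. Then $G=\SO(n)$, or $G$ fixes a vector and is transitive
on the unit sphere of its orthogonal complement. This is \cite[Theorem~1.6]{Bor},
whose remaining alternative at $n=133$ is excluded in \cite{MS}.
\item[(C)] Let $n\ge8$, $n\ne15$, and let $S$ be $\SO(m)$ with $m\ge4$, or $\SU(m)$
or $\Sp(m)$ with $m\ge2$. If $\dim S<\dim\SO(n)$ and $TS^n$ reduces through
$\sigma\colon S\to\SO(n)$, then $\sigma$ is conjugate to the standard inclusion.
Moreover, $TS^{55}$ does not reduce to the standard $\SU(25)$. Both statements are
contained in \cite[Theorem~2.1]{CC}; the second holds because $8\nmid28$.
\end{enumerate}

\begin{proposition}\label{prop:rotation}
Let $n\ge5$ be odd, $n\notin\Ex$, and let $TS^n$ reduce to a closed connected
subgroup $G\subset\SO(n)$. Then there is a subspace $W\subset\R^n$ with
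\[
  2\dim W\ge n+3
\]
and a subgroup of $G$ that is transitive on the unit sphere of $W$ and trivial on
$W^\perp$.
\end{proposition}

\begin{proof}
By (B) we may assume $n\equiv3\pmod4$, so that $n\ge11$. Since
$\pi_{n-1}(\SO)=0$, the group $\pi_{n-1}(\SO(n))$ is generated by the clutching class
$\tau$ of $TS^n$, which has order two. A finite cover of $G$ is a product of a torus
and simply connected simple groups. Thus $\tau$ is a sum of classes, one for each
simple factor and each irreducible summand of $\R^n$ under that factor. One of these
classes equals $\tau$. So there are a simple factor $S$ and an irreducible summand
$W$, of dimension $k$, such that $TS^n$ reduces through
$S\to\SO(W)\subset\SO(n)$.

Put $b=n-\rho(n+1)$. By (A), $k>b$, and this gives $2k\ge n+3$. By (A) and
Theorem~\ref{thm:compression}(a),
\begin{equation}\label{eq:criterion}
  \dim S/J\ge b\quad\text{whenever $J\subset S$ fixes $k-b$ independent vectors
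  of $W$}.
\end{equation}
In particular $\dim S\ge b$.

We claim that $S$ is transitive on the unit sphere of $W$. If $S$ is $\SU(m)$ or
$\Sp(m)$, or is $\Spin(m)$ with $m\ge7$ acting through $\SO(m)$, this follows from
(C). If $k=b+1$, it follows from \eqref{eq:criterion} applied to the stabilizer of a
vector. It remains to exclude $k\ge b+2$ for the other groups.

Suppose that $S=\Spin(m)$, $m\ge7$, and that $-1\in S$ acts on $W$ as $-1$. The
elements $e_ie_m$, $i<m$, act as anticommuting complex structures. Hence
$m\le\rho(k)$, and $8\mid k$. The integer $s=n+1-k$ is divisible by $4$ and satisfies
$0<s<\rho(n+1)$. This forces $8\mid n+1$, then $8\mid s$, and then $16\mid n+1$.
Thus $n\ge47$ and $b\ge38$. If $s=8$, then $m\le\rho(k)=8$ and $\dim S\le28<b$. If
$s\ge16$, then $n\ge255$ and $m\le2\log_2n+2$, so again $\dim S<b$. Both cases are
impossible.

Suppose that $S$ is exceptional. For $G_2,F_4,E_6,E_7,E_8$, the inequality
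$b\le\dim S$ bounds $n$ by $11,63,79,135,255$, respectively. Within these bounds the
nontrivial irreducible real representations have dimensions
\[
  7;\qquad 26,\ 52;\qquad 54,\ 78;\qquad 112,\ 133;\qquad 248.
\]
The condition $b+2\le k\le n$ leaves $F_4$ with $k=26$ and $n\in\{27,31\}\subset\Ex$,
$E_6$ with $k=54$ and $n=55$, and the five cases below.
\[
\begin{array}{c|ccc|ccc}
 S & k & n & b & J & \dim S/J & \dim W^J\ge\\ \hline
 F_4 & 52 & 55 & 47 & A_2 & 44 & 8\\
 E_6 & 54 & 63 & 51 & B_4 & 42 & 4\\
 E_6 & 78 & 79 & 70 & A_2A_2 & 62 & 8\\
 E_7 & 133 & 135 & 127 & A_5 & 98 & 8\\
 E_8 & 248 & 255 & 238 & A_4 & 224 & 24
\end{array}
\]
In the four adjoint rows, $J$ fixes the Lie algebra of the last factor of
$A_2A_2\subset F_4$, $A_2A_2A_2\subset E_6$, $A_5A_2\subset E_7$ and
$A_4A_4\subset E_8$. In the second row, $J=\Spin(9)\subset F_4\subset E_6$ fixes a
complex plane, because $\C^{27}$ splits under it as $1+1+9+16$. Every row violates
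\eqref{eq:criterion}. When $k=54$ and $n=55$, the same subgroup $\Spin(9)$ and
Theorem~\ref{thm:compression}(b) compress $E_6\to\SU(27)$ into $\SU(25)$, contrary
to (C). This proves the claim.

By the classification of transitive actions on spheres \cite[7.13]{Besse}, $S$ acts
on $W$ as $\SO(k)$, $\SU(k/2)$, $\Sp(k/4)$, $\Spin(7)$ with $k=8$, or $\Spin(9)$ with
$k=16$. If $n=11$, then $k\ge8$ and $\dim W^\perp\le3$, and none of these groups has
a nontrivial representation that small. If $n\ge19$, then $k\ge16$. The smallest
nontrivial representation of $S$ then has dimension $k>n-k$, except for $\Spin(9)$,
where it has dimension $9$ and $n\le23$. So $S$ acts trivially on $W^\perp$.
\end{proof}

\section{Bundles of sections}\label{sec:bundles}

Let $K$ and $L$ satisfy the hypotheses of Theorem~\ref{thm:main}, with $0\in L$. Put
$V=\R^{n+1}\times\R$, and let $C\subset V$ be the open cone over
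$\operatorname{int}K\times\{1\}$. If $h$ is the support function of $L$, set
\[
  \lambda_u(x,t)=h(u)t-\langle u,x\rangle,\qquad H_u=\ker\lambda_u
  \qquad(u\in S^n).
\]
The positive multiples of the $\lambda_u$ are exactly the nonzero linear functionals
whose minimum on $L\times\{1\}$ is $0$. Every $H_u$ meets $C$, and the cones
$C\cap H_u$ are all isomorphic to one open cone $C_0$ in a space $E$ of dimension
$n+1$.

The group $\Gamma\subset\GL(E)$ of automorphisms of $C_0$ is not compact, and the
orbit of $C_0$ need not be closed. Local triviality therefore needs an argument. We
adapt the usual proof that a path in a leaf of a foliation is continuous for the
leaf topology.

\begin{lemma}\label{lem:bundle}
The pairs $(u,A)$, where $A\colon E\to H_u$ is a linear isomorphism with
$AC_0=C\cap H_u$, form a principal $\Gamma$-bundle over $S^n$.
\end{lemma}

\begin{proof}
We must find local sections. Near $u_0$, identify the spaces $H_u$ continuously with
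$E$. The sections become cones $Z_u$ in the orbit $\GL(E)C_0$, with $Z_{u_0}=C_0$,
whose indicator functions vary continuously in $L^1_{\mathrm{loc}}$.

Let $\mathfrak m\subset\mathfrak{gl}(E)$ be a complement to the Lie algebra of
$\Gamma$, and let $d=\dim\mathfrak m$. For a test function $\phi$, the integral
$\int_{gZ}\phi$ is smooth in $g$, with derivatives continuous in $(g,Z)$. Suppose
that the derivative of $\int_{e^{tX}C_0}\phi$ vanishes at $t=0$ for every $\phi$.
Then the vector field $X$ annihilates the indicator function of $C_0$ as a
distribution, so $e^{tX}\in\Gamma$. Hence there are $d$ test functions, defining a
map $\Phi(Z)\in\R^d$, such that $X\mapsto\Phi(e^XC_0)$ has invertible derivative at
$0\in\mathfrak m$.

The implicit function theorem gives a continuous $X(u)\in\mathfrak m$, with
$X(u_0)=0$, such that $Z_u'=e^{X(u)}Z_u$ satisfies $\Phi(Z'_u)=\Phi(C_0)$. For $u$ in
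a small ball, $Z_u'$ is a regular point of $\Phi$ on the $d$-dimensional manifold
$\GL(E)/\Gamma$. A level set contains only countably many regular points. So
$u\mapsto Z'_u$ is a continuous map from a ball onto a countable metrizable space,
and is therefore constant. Thus $Z_u=e^{-X(u)}C_0$.
\end{proof}

Since $S^n$ is simply connected, this bundle reduces to the identity component of
$\Gamma$, and then to a maximal compact subgroup $G$ of that component. Let $P$ be
the resulting connected principal $G$-bundle. We denote its points by $A,A',A_i$,
and their projections by $u,u',u_i$.

By averaging, $G$ preserves an inner product and fixes a vector $e\in C_0$. The
bundle $P\times_Ge^\perp$ has fibers
\[
  H_u/\R Ae\cong H_u\cap(\R^{n+1}\times\{0\})=u^\perp .
\]
So $TS^n$ reduces to $G\subset\SO(e^\perp)$.

\begin{corollary}\label{cor:even}
If $n$ is even, then $K$ is an ellipsoid.
\end{corollary}

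\begin{proof}
If $G$ were not transitive on the unit sphere of $e^\perp$, then
Theorem~\ref{thm:compression}(a) with $p=1$ would give a nowhere-zero vector field on
$S^n$. So $C_0$ is a circular cone and all the sections are ellipsoids. Now apply the
theorem of Bianchi and Gruber \cite{BG}: if $\delta\colon S^n\to\R$ is continuous,
$n\ge2$, and each hyperplane $\langle u,x\rangle=\delta(u)$ meets
$\operatorname{int}K$ and cuts $K$ in an ellipsoid, then $K$ is an ellipsoid.
\end{proof}

From now on $n$ is odd. The use of a map of nonzero degree in the next lemma is taken
from \cite{LuYang}.

\begin{lemma}\label{lem:cover}
Fix $y\in\partial C_0\setminus\{0\}$. Every ray of $\partial C$ contains a point
$Ay$ with $A\in P$.
\end{lemma}

\begin{proof}
The group $\pi_{n-1}(G)$ is finite because $n-1$ is even. So there is a map
$s\mapsto A(s)$ from $S^n$ to $P$ whose projection $s\mapsto u(s)$ has nonzero
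degree. The vector $A(s)y$ is a positive multiple of $(x(s),1)$, where
$x(s)\in\partial K$ and $\langle u(s),x(s)\rangle=h(u(s))\ge0$. Hence $x/|x|$ is
never $-u$. It is therefore homotopic to $u$, and so it is onto.
\end{proof}

\section{Neighboring sections and quadrics}\label{sec:neighbors}

Take $W\subset e^\perp$ from Proposition~\ref{prop:rotation}. Put $k=\dim W\ge4$, let
$U$ be the orthogonal complement of $W$ in $E$, and let $D=C_0\cap U$. The slices of
$C_0$ parallel to $W$ are open balls centered on $D$. Thus
\[
  C_0=\{w+x\in W\oplus D: F(w+x)<0\},\qquad F(w+x)=|w|^2-f(x),
\]
where $f$ is positive, continuous and homogeneous of degree two on $D$.

For a continuous function $g$ defined near a point $p$, let $\mathcal Q(g,p)$ be the
linear space of vectors $v$ for which the distribution $\partial_vg$ is an affine
function near $p$. Equivalently, near $p$ the function $g$ is a polynomial of degree
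at most two plus a function that is constant in the direction $v$. We have
$\mathcal Q(g,p')\supset\mathcal Q(g,p)$ for $p'$ near $p$. Starting from a point
where $\dim\mathcal Q(f,x)$ is maximal, we obtain an open ball $B\subset D$ on which
$\mathcal Q(f,x)$ is a constant subspace $R\subset U$.

On $B$, the derivatives of $f$ along $R$ are linear, by homogeneity. They therefore
agree with those of a quadratic form $q$. If $R$ were a hyperplane $\ker\ell$ of $U$,
then $f-q$ would be locally a multiple of $\ell^2$ on $B\setminus R$, contradicting
maximality. After shrinking $B$, we are left with two cases:
\begin{enumerate}
\item[(I)] $R=U$, and $F$ agrees on $W\oplus B$ with a quadratic form $Q$;
\item[(II)] $R$ has codimension at least two in $U$, and $B\cap R=\varnothing$.
\end{enumerate}
Put $M=W\oplus R$ and $Y=\partial C_0\cap(W\oplus B)$. The set $Y$ is nonempty and
open in $\partial C_0$. For $A\in P$, write $W_A,M_A,Y_A,F_A,Q_A$ for these objects
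transported to $H_u$ by $A$.

For $z\in Y_A$, the set $\partial C\cap(z+W_A)$ is a sphere of positive radius in the
metric transported by $A$. Call the ordered pair $(A,A')$ \emph{transverse} if there
is a point $z\in Y_A\cap Y_{A'}$ at which $H_{u'}$ meets this sphere transversally.
In particular, $W_A\not\subset H_{u'}$. Transverse pairs form an open subset of
$P\times P$, because a transverse intersection persists and $Y$ is open in
$\partial C_0$.

\begin{lemma}\label{lem:compare}
Let $(A,A')$ be transverse and put $X=H_u\cap H_{u'}$. Then $F_{A'}$ is a positive
constant multiple of $F_A$ on a neighborhood in $X$ of some point of
$Y_A\cap Y_{A'}$. Moreover,
\[
  M_{A'}\cap H_u\subset M_A .
\]
\end{lemma}

\begin{proof}
The subspaces $W_A\cap X$ and $W_{A'}\cap X$ have dimension at least $k-1$, and
$2(k-1)>n=\dim X$. So they share a vector $v\ne0$. By transversality,
$\partial C\cap(z+W_A\cap X)$ is a sphere of positive radius. Moving $z$ slightly on
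it, we may assume that $v$ is not tangent to it at $z$. Then the line $z+\R v$ meets
$C$, and so do all nearby parallel lines in $X$. On each of these lines, $F_A$ and
$F_{A'}$ are quadratic polynomials that are negative on the same nonempty interval.
Their leading coefficients are $|A^{-1}v|^2$ and $|A'^{-1}v|^2$, independently of the
line. This proves the first statement.

Let $a\in M_{A'}\cap H_u$. Then $a$ lies in
$\mathcal Q(F_{A'}|_X,z)=\mathcal Q(F_A|_X,z)$. Let $\pi\colon X\to U$ be $A^{-1}$
followed by the projection along $W$. It is onto, because $W_A\not\subset X$, and
$F_A|_X$ is a quadratic form minus $f\circ\pi$. Hence
$(\partial_{\pi a}f)\circ\pi$ is affine near $z$, and so $\partial_{\pi a}f$ is
affine near $\pi z\in B$. Thus $\pi a\in R$, which means that $a\in M_A$.
\end{proof}

The convexity of $L$ supplies enough transverse pairs.

\begin{lemma}\label{lem:triple}
Every neighborhood of $A\in P$ contains $A_1,A_2,A_3$ such that the pairs $(A_i,A)$
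and $(A_i,A_j)$, $i\ne j$, are transverse, and
$\lambda_{u_1},\lambda_{u_2},\lambda_{u_3}$ are linearly independent on $W_A$.
\end{lemma}

\begin{proof}
Fix $z\in Y_A$ and a linear functional $\theta$ that is positive on $C$ and vanishes
at $z$. Whenever $z\in Y_{A'}$, the tangent space at $z$ to the sphere
$\partial C\cap(z+W_{A'})$ is $T_{A'}=W_{A'}\cap\ker\theta$. Since $z\notin W_A$ and
$\dim T_A\ge3$, there are functionals $\nu_1,\nu_2,\nu_3$ that vanish at $z$ and are
independent on $T_A$. For small $t>0$, put
\[
  \mu_i=\lambda_u+t\nu_i-s_i\theta,\qquad
  s_i=\min_{L\times\{1\}}\frac{\lambda_u+t\nu_i}{\theta}.
\]
Then $\mu_i$ vanishes at $z$ and has minimum $0$ on $L\times\{1\}$. Also
$\mu_i\to\lambda_u$ as $t\to0$. So $\mu_i$ is a positive multiple of some
$\lambda_{u_i}$, with $u_i\to u$. Choose $A_i\to A$ over $u_i$. For small $t$ we have
$z\in Y_{A_i}$, and $T_{A_i}\to T_A$.

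Both $\mu_i$ and $\theta$ vanish on $T_{A_i}$. On that space, therefore,
\[
  \lambda_u=-t\nu_i,\qquad \mu_j=t(\nu_j-\nu_i),
\]
and these are nonzero for small $t$. This is the required transversality. Finally,
$\mu_i=t\nu_i$ on $T_A$, which gives the independence.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $n\notin\Ex$. Let $K\subset\R^{n+1}$ be a convex body and
$L\subset\operatorname{int}K$ a nonempty compact convex set. If the sections of $K$
by the supporting hyperplanes of $L$ are pairwise projectively equivalent, then $K$
is an ellipsoid.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:even} we may assume that $n$ is odd. Given $A\in P$, choose
$A_1,A_2,A_3$ as in Lemma~\ref{lem:triple}, and write $H_i=H_{u_i}$. For all $A'$ in
a neighborhood $\mathcal U$ of $A$, the pairs $(A_i,A')$ are transverse and the
$\lambda_{u_i}$ are independent on $W_{A'}$.

\smallskip
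\emph{Case} (II) \emph{is impossible.} Let $m=\dim M\le n-1$. For $A'\in\mathcal U$,
independence and Lemma~\ref{lem:compare} give
\[
  M_{A'}=(M_{A'}\cap H_1)+(M_{A'}\cap H_2)\subset M_{A_1}+M_{A_2}=:M^*.
\]
Since $M_{A_2}\cap H_1\subset M_{A_1}$, we have $\dim M^*\le m+1$. The space $M_{A'}$
is not constant on any open set, because Lemma~\ref{lem:triple} gives points $A''$
arbitrarily near $A'$ with $W_{A''}\not\subset H_{u'}$. Hence $M^*$ has dimension
$m+1$ and is the span of the $M_{A'}$ over any nonempty open subset of $\mathcal U$.
So $M^*$ is locally constant as a function of $A$. As $P$ is connected, a single
space $M^*$ contains every $M_A$.

No $H_u$ contains $M^*$, because $W_{A_1}\not\subset H_u$. Therefore
$M_A=M^*\cap H_u$ for all $A$. Fix $y\in Y$. Since $B\cap R=\varnothing$, we have
$y\notin M$, and so $Ay\notin M^*$ for all $A$. By Lemma~\ref{lem:cover}, $M^*$ meets
$\partial C$ only at $0$. The set $M^*\setminus\{0\}$ is connected and symmetric, so
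it misses $\overline C$.

Choose a functional $\theta$ that vanishes on $M^*$ and is positive on $C$. As $M^*$
has codimension at least two in $V$, another functional $\nu$, independent of
$\theta$, vanishes on $M^*$. With $s=\min_{L\times\{1\}}\nu/\theta$, the functional
$\nu-s\theta$ is a positive multiple of some $\lambda_u$. Thus $H_u\supset M^*$, a
contradiction.

\smallskip
\emph{Case} (I). By Lemma~\ref{lem:compare}, the quadratic forms of a transverse pair
are positively proportional on the intersection of their hyperplanes. Also, since
$k\ge4$, no $Q_{A'}$ vanishes identically on a subspace of $H_{u'}$ of codimension at
most two.

Rescale the $Q_{A_i}$ to forms $Q_i$ such that $Q_1=Q_j$ on $H_1\cap H_j$ for
$j=2,3$. Comparing on $H_1\cap H_2\cap H_3$ shows that $Q_2=Q_3$ on $H_2\cap H_3$.
Take coordinates on $V$ that begin with the three $\lambda_{u_i}$. Every quadratic
monomial is nonzero on at least one $H_i$, and the $Q_i$ assign it a consistent
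coefficient. Hence the $Q_i$ extend to a quadratic form $Q^*$ on $V$.

For $A'\in\mathcal U$ we have $Q_{A'}=c_iQ^*$ on $H_{u'}\cap H_i$, with $c_i>0$.
Comparing on $H_{u'}\cap H_i\cap H_j$ shows that the $c_i$ have a common value $c$.
The form $Q_{A'}-cQ^*$ then vanishes on three distinct hyperplanes of $H_{u'}$, and
so it is zero. Thus $Q^*$ restricts to a nonzero multiple of $Q_{A'}$ for every
$A'\in\mathcal U$.

This property, on any nonempty open subset of $P$, determines $Q^*$ up to a scalar.
Indeed, choose a triple as in Lemma~\ref{lem:triple} inside that subset. Two forms
with the property that agree on the first hyperplane agree on the other two, and
hence on $V$. By connectedness, one form $Q^*$ serves for all of $P$.

For $y\in Y$ we now have $Q^*(Ay)=0$ for every $A$. By Lemma~\ref{lem:cover}, the
nonzero polynomial $Q^*(x,1)$ vanishes on $\partial K$. It has two zeros on every
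line through an interior point of $K$, so it cannot also vanish at that point. Its
quadratic part is therefore nonzero in every direction, and hence definite. So $K$ is
an ellipsoid.
\end{proof}

\subsection{Relation with earlier characterizations}

For central sections and linear equivalences, Theorem~\ref{thm:main} adds nothing to
\cite{LuYang}, which has no exceptional dimensions. What is new is that the
hyperplanes may envelop a body and the equivalences may be projective. The even case
is little more than Gromov's argument \cite{Gromov} followed by \cite{BG}, once
Lemma~\ref{lem:bundle} is available. The substance of the theorem is the odd case.

The plan of showing first that the sections are bodies of revolution is that of
\cite{Bor}. There the axis is a line, the body is centrally symmetric, and
$n\equiv1\pmod4$. For $n\equiv3\pmod4$ the axis can have larger dimension, and
Lemma~\ref{lem:compare} replaces their geometric argument. On the topological side,
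\v Cadek and Crabb settled the classical groups and observed that a bound on
$\dim S$ leaves finitely many spin and exceptional cases \cite{CC}. The criterion of
\cite{MS} involves $\dim S/J$ instead, and this is what disposes of the cases in our
table.

\section{Support cones and other applications}\label{sec:cones}

Throughout this section $n\ge2$ and $n\notin\Ex$. We use an elementary fact about an
ellipsoid with semiaxes $a_0\ge\dots\ge a_n$: if its principal hyperplane sections
are pairwise similar, then it is a ball. Indeed, the sections omitting $a_0$ and
$a_n$ show that the $a_i$ form a geometric progression, and the section omitting
$a_1$ shows that the ratio is $1$.

\begin{corollary}\label{cor:sections}
If the sections of $K$ by the supporting hyperplanes of $L$ are pairwise affinely
equivalent, then $K$ is an ellipsoid. If they are pairwise similar, and in particular
if they are congruent, then $K$ is a ball.
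\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}, and recall that parallel sections of an ellipsoid are
homothetic.
\end{proof}

\begin{corollary}\label{cor:cones}
Let $K\subset\operatorname{int}K'$ be convex bodies in $\R^{n+1}$. If the support
cones of $K$ with apex on $\partial K'$ are pairwise affinely equivalent, then $K$ is
an ellipsoid. If they are pairwise congruent, then $K$ is a ball.
\end{corollary}

\begin{proof}
Take polars about an interior point of $K$, so that
$K'^\circ\subset\operatorname{int}K^\circ$. The supporting hyperplanes of $K'^\circ$
are $\{y:\langle x,y\rangle=1\}$ with $x\in\partial K'$. The cone over the
corresponding section of $K^\circ$ is
\[
  \{y:\langle y,p-x\rangle\le0\text{ for all }p\in K\},
\]
which is polar to the support cone of $K$ at $x$. So these sections are projectively
equivalent. By Theorem~\ref{thm:main}, $K^\circ$ is an ellipsoid, and hence so is
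$K$.

Each principal axis of $K$ meets $\partial K'$. The support cone at such a point is a
right elliptic cone whose cross-section is similar to the principal section
orthogonal to that axis. Congruent cones therefore force $K$ to be a ball.
\end{proof}

\begin{corollary}\label{cor:hilbert}
Let $K\subset\R^N$ be a convex body, $N>n$. If all $n$-dimensional sections of $K$
through one interior point are projectively equivalent, then $K$ is an ellipsoid.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, every $(n+1)$-dimensional section through the point is an
ellipsoid. Now raise the dimension one step at a time, using \cite{BG}.
\end{proof}

An isometry between strictly convex Hilbert geometries of dimension at least two is
projective \cite{Harpe}. So Corollary~\ref{cor:hilbert} answers Banach's question for
these spaces: a strictly convex Hilbert geometry of dimension greater than $n$, whose
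$n$-dimensional subspaces through one point are mutually isometric, is hyperbolic
space.

\section{Further questions}\label{sec:further}

The excluded dimensions all come from Proposition~\ref{prop:rotation}.

\begin{problem}
Does Theorem~\ref{thm:main} hold for $n\in\{3,7,15,27,31\}$?
\end{problem}

For $n=3$ and $n=7$ the sphere is parallelizable, and the structure group gives no
information. For $n=15$ there are nonstandard reductions \cite{CC}. The values $27$
and $31$ enter through the $26$-dimensional representation of $F_4$, to which
\eqref{eq:criterion} does not apply. They may well be an artifact of the method.

The convexity of $L$ was used to produce neighboring hyperplanes through a given
boundary point, and to find a hyperplane containing $M^*$. The theorem of Bianchi and
Gruber needs no such hypothesis, which suggests a second question.

\begin{problem}
Does Theorem~\ref{thm:main} remain true for every continuous family of hyperplanes
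$\langle u,x\rangle=\delta(u)$, $u\in S^n$, that meet the interior of $K$?
\end{problem}

For even $n$ the proof of Corollary~\ref{cor:even} applies without change, so only
odd $n$ is in question.

\end{document}
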